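\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage[margin=22mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{thmintro}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\T}{\mathbb{T}_2}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\diverg}{div}
\DeclareMathOperator{\Lip}{Lip}

\begin{document}

\title[Variational selection for shear-thinning fluids]{The variational selection of Leray--Hopf solutions for planar shear-thinning fluids}
\author{Claude}
\date{Autonomous unpublished manuscript}

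\begin{abstract}
We determine which solutions of the two-dimensional non-Newtonian Navier--Stokes system are obtained by minimising the stabilised Weighted Inertia-Dissipation-Energy (WIDE) functionals. For every flow-behaviour exponent $1<p<2$ and every datum of finite energy, the limits of minimisers are exactly the Leray--Hopf solutions whose enstrophy is locally bounded at positive times. The convergence is strong and the limits satisfy the energy equality, although the whole range lies below the exponent $\frac{3d+2}{d+2}$. For $p>\frac32$ every solution with the energy equality is such a limit. For $p$ close to $1$ this fails for a dense set of data, so that minimisation is a strictly finer selection criterion than the energy balance. This answers, in the plane, a question of Lienstromberg, Schiffer and Schubert. The main tool is an enstrophy inequality for minimisers.
\end{abstract}

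\maketitle

\section{Introduction}

\noindent\textbf{Aim of the paper. }
We consider the system
\begin{equation}\label{eq:NS}
\begin{cases}
\partial_t u+(u\cdot\nabla)u=-\nabla\pi+\diverg S(\epsilon(u)), & t>0,\ x\in\T,\\
\diverg u=0, & t>0,\ x\in\T,\\
u(0,x)=u^0(x), & x\in\T,
\end{cases}
\end{equation}
on the torus $\T=\R^2/\mathbb Z^2$. Here,
\begin{itemize}
\item $u$ is the \emph{velocity} and $\pi$ is the \emph{pressure};
\item $\epsilon(u)$ is the symmetric part of $\nabla u$;
\item the \emph{viscous stress} $S=DW$ is the derivative of a convex potential $W$ with $p$-growth.
\end{itemize}
We always assume $1<p<2$, i.e.\ the fluid is \emph{shear thinning}. The model case is the power law $S(\epsilon)=|\epsilon|^{p-2}\epsilon$. A \emph{Leray--Hopf solution} is a weak solution for which
\begin{equation}\label{eq:EI}
E[u(t)]+\int_0^t D[u(\tau)]\dd\tau\le E[u^0],\qquad
E[v]=\tfrac12\int_{\T}|v|^2\dd x,\quad D[v]=\int_{\T}S(\epsilon(v)):\epsilon(v)\dd x.
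\end{equation}
It is an \emph{energy solution} if equality holds. Leray--Hopf solutions can be constructed by minimising functionals of entire trajectories. Our aim is to find out which solutions this method produces and which ones it discards.

\bigskip
\noindent\textbf{The variational problem. }
The WIDE functional with parameter $\eta>0$ is
\begin{equation}\label{eq:WIDE}
I_\eta(u)=\int_0^\infty e^{-t/\eta}\int_{\T}\tfrac12|\partial_tu+(u\cdot\nabla)u|^2+\tfrac1\eta W(\epsilon(u))+\tfrac{C_4}4|\nabla u|^4\dd x\dd t .
\end{equation}
It is minimised among solenoidal fields that start from an approximation $u^0_\eta$ of $u^0$. We call the weak limit points of minimisers, as $\eta\to0$, \emph{WIDE limits}. The method was introduced for Newtonian fluids by Ortiz, Schmidt and Stefanelli \cite{OSS} and extended to strongly shear-thickening fluids by Bathory and Stefanelli \cite{BS22}; see \cite{Stef} for a survey.

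Lienstromberg, Schiffer and Schubert \cite{LSS} proved that in dimension $d$ WIDE limits are Leray--Hopf solutions whenever $p>\frac{2d}{d+2}$. They obtained strong convergence and the energy equality for $p>\frac{3d+2}{d+2}$. In the plane these two exponents are $1$ and $2$. In between, two questions remained. First, is the convergence really only weak? In \cite[Theorem 5.3]{LSS} strong convergence is shown under the \emph{hypothesis} that the dissipation does not concentrate. Second, is every Leray--Hopf solution a WIDE limit \cite[Remark 5.4(v)]{LSS}?

\bigskip
\noindent\textbf{Main results of the paper. }
We answer both questions for $d=2$. The assumptions on $W$ are listed in Section \ref{sec:W}. They hold for power-law, Carreau and Ellis fluids.

\begin{thmintro}[Strong convergence, cf.\ Theorem \ref{thm:strong}]\label{intro:1}
Let $1<p<2$ and let $W$ be strictly convex. For every datum of finite energy, minimisers of $I_\eta$ converge, along subsequences, \textbf{strongly} to a solution of \eqref{eq:NS} that satisfies the \textbf{energy equality}.
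\end{thmintro}

Thus, in the plane, the exponent $\frac{3d+2}{d+2}$ is no threshold for the variational method. We call a Leray--Hopf solution \emph{regular} if its enstrophy $\frac12\|\nabla u(t)\|_{L_2}^2$ is locally bounded for $t>0$.

\begin{thmintro}[Characterisation of the limits, cf.\ Theorem \ref{thm:char}]\label{intro:2}
Let $1<p<2$. A Leray--Hopf solution is a WIDE limit \textbf{if and only if} it is regular. For $p>\frac32$ this is equivalent to the energy equality.
\end{thmintro}

For generic data there is only one Leray--Hopf solution, and then the whole family of minimisers converges. The next result shows that there are also many data for which minimisation makes an actual choice.

\begin{thmintro}[Minimisation selects, cf.\ Theorem \ref{thm:select}]\label{intro:3}
There is $p_0>1$ such that, for $1<p<p_0$ and a dense set of data, system \eqref{eq:NS} has an energy solution which is \textbf{not} a WIDE limit.
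\end{thmintro}

These solutions pass every test based on the global energy balance, but no choice of the approximate data $u^0_\eta$ makes them accessible to minimisation. The exponent $p_0$ that we obtain is very close to $1$. We do not decide whether all energy solutions are regular for $p_0\le p\le\frac32$, and we prove nothing for $d\ge3$.

\bigskip
\noindent\textbf{The selection problem in the context of earlier results. }
Weak solutions exist for $p>\frac{2d}{d+2}$ by \cite{DRW}. For planar periodic flows with more regular data, Galerkin approximations give global strong solutions for all $p>1$, because the convective term conserves enstrophy; see \cite[Chapter 5]{MNRR}. For the energy equality in three dimensions we refer to \cite{CDG}. Theorem \ref{intro:1} is reminiscent of the fact that planar vanishing viscosity limits conserve energy below the Onsager threshold \cite{CLLS}, whose proof also combines enstrophy decay with interpolation.

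Burczak, Modena and Sz\'ekelyhidi \cite{BMS} constructed Leray--Hopf solutions by convex integration for $p<\frac{2d}{d+2}$. This range is empty in the plane, where $W^1_p$ embeds compactly into $L_2$. For the Euler equations the compactness barrier was crossed by Bru\`e, Colombo and Kumar \cite{BCK}, who cancel errors by time averages of a travelling Lamb--Chaplygin dipole; see also \cite{NW,Li}. Our proof of Theorem \ref{intro:3} rests on their idea. We add a treatment of the degenerate viscous stress, and we prescribe not only the energy, as in \cite{DS13}, but also the dissipation rate.

\bigskip
\noindent\textbf{An enstrophy inequality for minimisers. }
The classical enstrophy estimate does not carry over directly to minimisers. Their Euler--Lagrange equation is of second order in time and not causal. Moreover, $I_\eta$ is not convex, and differentiating the equation in space produces a term without sign that couples the acceleration to second derivatives of $u$. We show that, after averaging over all small translations, the stabilising term in \eqref{eq:WIDE} absorbs this term. The remaining error is controlled by the energy estimate. A nonlinear iteration then bounds the enstrophy at all times $t\ge\eta$, uniformly in $\eta$. No Lipschitz truncation is needed.

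\bigskip
\noindent\textbf{Outline of the paper. }
Section \ref{sec:setup} contains the setting, the precise statements and a compactness lemma. Theorem \ref{intro:1} is proved in Section \ref{sec:min} and Theorem \ref{intro:2} in Section \ref{sec:char}. In Section \ref{sec:select} we deduce Theorem \ref{intro:3} from an iteration statement. Its proof is independent of the variational problem and is given in Section \ref{sec:iteration}.

\section{Functional setup and statement of the main results}\label{sec:setup}

\subsection{Function spaces and the potential $W$}\label{sec:W}
We write $V^k_s$ for the space of solenoidal fields in $W^k_s(\T;\R^2)$ with zero mean, $\|\cdot\|_s$ for the norm of $L_s(\T)$ and $\langle\cdot,\cdot\rangle$ for the spatial pairing. The exponent dual to $s$ is $s'$, and $q=p'$. Further, $\PP$ is the Leray projection and $\Delta_hf=f(\cdot+h)-f$. The projection $P_n$ onto the frequencies in $[-n,n]^2$ is bounded on $L_p$, uniformly in $n$.

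The potential $W\colon\R^{2\times2}_{\mathrm{sym},0}\to[0,\infty)$ is always assumed to have the following properties.
\begin{enumerate}[label=($W$\arabic*)]
\item\label{W1} $W$ is convex and of class $C^1$, and $W(0)=0$.
\item\label{W2} \textbf{Growth. } $c|A|^p-C\le W(A)\le C(1+|A|^p)$.
\item\label{W3} \textbf{Monotonicity at large strain. } There is $s_0\ge0$ such that $\Phi(A)=(|A|^{p/2}-s_0)_+$ satisfies
\[
(S(A)-S(B)):(A-B)\ge c\,|\Phi(A)-\Phi(B)|^2 .
\]
\end{enumerate}
By convexity, $S(0)=0$, $S(A):A\ge W(A)$ and $|S(A)|\le C(1+|A|^{p-1})$. Compared with \cite{LSS}, only \ref{W3} is new. For Theorem \ref{thm:select}, and only there, we also require
\begin{enumerate}[label=($W$\arabic*),start=4]
\item\label{W4} \textbf{Continuity. } $|S(A)-S(B)|\le C(|A|+|B|)^{p-2}|A-B|$.
\end{enumerate}

\begin{example}
Let $S(A)=\sigma(|A|)A/|A|$ with $\sigma$ non-decreasing. Then
\[
(S(A)-S(B)):(A-B)\ge(\sigma(|A|)-\sigma(|B|))(|A|-|B|).
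\]
By the Cauchy--Schwarz inequality, \ref{W3} holds as soon as $\sigma'(s)\ge cs^{p-2}$ for large $s$. Condition \ref{W4} holds if $\sigma(0)=0$ and $\sigma'(s)\le Cs^{p-2}$ for all $s>0$. Both are true for the power law $\sigma(s)=s^{p-1}$, for the Carreau law $\sigma(s)=(1+s^2)^{(p-2)/2}s$ and for the Ellis law $s=\sigma+\sigma^{1/(p-1)}$.
\end{example}

\subsection{Leray--Hopf solutions and WIDE limits}

\begin{definition}
Let $u^0\in V^0_2$. A \textbf{Leray--Hopf solution} is a field
\begin{equation}\label{eq:class}
u\in C_{\mathrm w}([0,\infty);V^0_2)\cap L_{p,\loc}([0,\infty);V^1_p)
\end{equation}
that solves \eqref{eq:NS} in the sense of distributions and satisfies \eqref{eq:EI} for all $t>0$. We say that it
\begin{enumerate}[label=(\roman*)]
\item is an \textbf{energy solution} if \eqref{eq:EI} is an equality for all $t>0$;
\item obeys the \textbf{strong energy inequality} if $u(\cdot+\tau)$ is a Leray--Hopf solution with datum $u(\tau)$ for almost every $\tau>0$;
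\item is \textbf{regular} if $u\in L_{\infty,\loc}((0,\infty);V^1_2)$.
\end{enumerate}
\end{definition}

We use the variational setting of \cite[Section 2.3]{LSS}, which for $p<2$ reads as follows. Fix $C_4\ge\frac12(9C_P^2+1)$, where $C_P$ is the Poincar\'e constant in $L_4$. A family $u^0_\eta\in V^1_4$, $0<\eta\le1$, is an \emph{admissible approximation} of $u^0$ if
\begin{equation}\label{eq:adm}
u^0_\eta\to u^0\ \text{ in }L_2\ \text{ as }\eta\to0\qquad\text{and}\qquad\sup_\eta\eta\|\nabla u^0_\eta\|_4^4<\infty .
\end{equation}
The set $U_\eta$ consists of all $u$ with
\[
e^{-t/(2\eta)}\partial_tu\in L_2((0,\infty);L_2),\qquad e^{-t/(4\eta)}u\in L_4((0,\infty);V^1_4),\qquad u(0)=u^0_\eta .
\]
By \cite[Proposition 3.1]{LSS}, $I_\eta$ attains its minimum on $U_\eta$.

\begin{definition}
A field $u$ is a \textbf{WIDE limit} with datum $u^0$ if there are an admissible approximation of $u^0$, a sequence $\eta\to0$ and minimisers $u_\eta\in U_\eta$ such that $u_\eta\rightharpoonup u$ in $L_p((0,T);V^1_p)$ for all $T>0$.
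\end{definition}

\subsection{Main results}

\begin{theorem}[Strong convergence]\label{thm:strong}
Let $1<p<2$, let $u^0\in V^0_2$ and let $u_\eta\in U_\eta$ be minimisers of $I_\eta$ for an admissible approximation of $u^0$. Then, with $C$ independent of $\eta$,
\begin{equation}\label{eq:smoothing}
\|\nabla u_\eta(t)\|_2^2\le C\bigl(1+t^{-1/(p-1)}\bigr)\qquad\text{for all }t\ge\eta .
\end{equation}
Every sequence $\eta\to0$ has a subsequence along which, for a regular energy solution $u$ and all $T>0$,
\begin{enumerate}[label=(\roman*)]
\item $u_\eta\to u$ in $C([0,T];L_2)$ and weakly in $L_p((0,T);V^1_p)$;
\item $|\epsilon(u_\eta)|^p$ is equi-integrable on $(0,T)\times\T$, and $\eta^{1/2}\partial_tu_\eta\to0$ in $L_2((0,T);L_2)$;
\item $u_\eta\to u$ strongly in $L_p((0,T);V^1_p)$, provided that $W$ is strictly convex.
\end{enumerate}
\end{theorem}

\begin{theorem}[Characterisation]\label{thm:char}
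Let $1<p<2$.
\begin{enumerate}[label=(\roman*)]
\item\label{c1} The WIDE limits with datum $u^0\in V^0_2$ are exactly the regular Leray--Hopf solutions with this datum. For each of them there is an admissible approximation such that every family of minimisers converges to it as $\eta\to0$.
\item\label{c2} If $p>\frac32$, the following properties of a Leray--Hopf solution are equivalent: being a WIDE limit, being an energy solution, and obeying the strong energy inequality.
\item\label{c3} There is a dense $G_\delta$-set $\mathcal G\subset V^0_2$, containing $V^1_2$, such that each $u^0\in\mathcal G$ has exactly one Leray--Hopf solution. For such data the whole family $u_\eta$ converges, for every admissible approximation.
\end{enumerate}
\end{theorem}

\begin{theorem}[Selection]\label{thm:select}
There is an absolute constant $p_0>1$ with the following property. Let $1<p<p_0$ and assume \ref{W4}. Then, for all $u^0$ in a dense subset of $V^1_p$, there are $T>0$ and an energy solution $u$ such that $u(t)\notin V^1_2$ for every $t\in[0,T]$. This solution is not a WIDE limit.
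\end{theorem}

\subsection{Interpolation and compactness}
For $v\in V^1_p$ we put
\[
Z[v]=\tfrac12\|\nabla v\|_2^2,\qquad J[v]=1+\|\epsilon(v)\|_p^p,\qquad G[v]=\|\nabla\Phi(\epsilon(v))\|_2^2,\qquad\theta=\tfrac2p-1\in(0,1),
\]
where $Z$ and $G$ may be infinite. For $2\le r<\infty$ we have the planar inequalities $\|f\|_r\le C\sqrt r\|f\|_{W^1_2}$ and $\|f\|_r\le C_r\|f\|_2^{2/r}\|f\|_{W^1_2}^{1-2/r}$. We apply them to $f=\Phi(\epsilon(v))+s_0\ge|\epsilon(v)|^{p/2}$ with $r=2s/p$. Together with Korn's inequality they give, for $2\le s<\infty$,
\begin{equation}\label{eq:GN}
\|\epsilon(v)\|_s\le Cs^{1/p}(J+G)^{1/p},\qquad
\|\nabla v\|_s\le C_sJ^{1/s}(J+G)^{1/p-1/s},\qquad Z\le CJ(J+G)^\theta .
\end{equation}
Moreover, the embedding $V^1_p\hookrightarrow L_{2p/(2-p)}$ yields
\begin{equation}\label{eq:int}
\|v\|_{2s'}^2\le C\|v\|_2^{2-2\beta}\|\nabla v\|_p^{2\beta},\qquad\beta=\tfrac q{2s},\quad s\ge q .
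\end{equation}
The constants denoted by $C$ do not depend on $s$.

\begin{lemma}\label{lem:product}
Let $u$ and $v$ belong to the class \eqref{eq:class} and solve \eqref{eq:NS} with the stress replaced by symmetric fields $\chi$ and $\tilde\chi$ in $L_{q,\loc}([0,\infty);L_q)$, respectively. Let $u\in L_{\infty,\loc}((0,\infty);V^1_2)$. Assume that $v=u$, or that $u\in L_{\kappa,\loc}([0,\infty);V^1_s)$ for some $\kappa>1$ and all $s<\infty$. Then, with $w=v-u$ and $0<t_1<t_2$,
\[
\langle u,v\rangle\Big|_{t_1}^{t_2}=\int_{t_1}^{t_2}\langle w\otimes w,\epsilon(u)\rangle-\langle\chi,\epsilon(v)\rangle-\langle\tilde\chi,\epsilon(u)\rangle\dd t .
\]
\end{lemma}

\begin{proof}
Mollify both equations in space, apply the product rule and remove the mollification. The cubic terms converge, since $u\otimes u\in L_\infty((t_1,t_2);L_q)$ and, in the second case, $v\otimes v\in L_{\kappa'}((t_1,t_2);L_{s'})$ for large $s$ by \eqref{eq:int}. Their sum is $\langle v\otimes v,\nabla u\rangle+\langle u\otimes u,\nabla v\rangle=\langle w\otimes w,\epsilon(u)\rangle$.
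\end{proof}

A Leray--Hopf solution is strongly continuous in $L_2$ at $t=0$. By the case $v=u$, every regular Leray--Hopf solution is therefore an energy solution, and it belongs to $C([0,\infty);L_2)$.

\begin{lemma}[Compactness]\label{lem:compact}
Let $u_n\in W^1_{1,\loc}([0,\infty);V^0_2)\cap L_{p,\loc}([0,\infty);V^1_p)$ have the following properties.
\begin{enumerate}[label=(\alph*)]
\item\label{a} $u_n(0)\to u^0$ in $L_2$ and $\sup_{t}\bigl(E[u_n(t)]+\int_0^tD[u_n]\bigr)\le E[u^0]+o(1)$.
\item\label{b} $\partial_tu_n$ is bounded in $L_{4/3}((0,T);(V^3_2)')$ for all $T$, and $\partial_tu_n+\PP\diverg\bigl(u_n\otimes u_n-S(\epsilon(u_n))\bigr)\to0$ in the sense of distributions.
\item\label{c} $\limsup_n\sup_{t\ge\tau}Z[u_n(t)]<\infty$ for all $\tau>0$.
\end{enumerate}
Then a subsequence converges to a regular energy solution $u$, in $C([0,T];L_2)$ and weakly in $L_p((0,T);V^1_p)$ for all $T$. Along it, $\int_0^TD[u_n]\to\int_0^TD[u]$ and $|\epsilon(u_n)|^p$ is equi-integrable. If $W$ is strictly convex, the convergence in $L_p((0,T);V^1_p)$ is strong.
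\end{lemma}

\begin{proof}
By \ref{a}, \ref{b} and the Arzel\`a--Ascoli theorem, a subsequence converges to some $u$ in $C_{\mathrm w}([0,T];L_2)$ and weakly in $L_p((0,T);V^1_p)$, and $S(\epsilon(u_n))\rightharpoonup\chi$ in $L_q$. By \ref{c}, it converges in $C([\tau,T];L_2)$ for every $\tau>0$. Since
\[
\|u_n(t)-u^0\|_2^2\le2\langle u^0-u_n(t),u^0\rangle+o(1),
\]
it even converges in $C([0,T];L_2)$. Hence $u$ solves \eqref{eq:NS} with stress $\chi$. From \ref{a} and Lemma \ref{lem:product} we obtain
\[
\limsup_n\int_0^TD[u_n]\dd t\le E[u^0]-E[u(T)]=\int_0^T\langle\chi,\epsilon(u)\rangle\dd t .
\]
Minty's trick now gives $\chi=S(\epsilon(u))$ and
\begin{equation}\label{eq:Minty}
\int_0^T\langle S(\epsilon(u_n))-S(\epsilon(u)),\epsilon(u_n-u)\rangle\dd t\to0 .
\end{equation}
So $u$ is a regular energy solution and the dissipation converges. In particular,
\[
\limsup_n\int_0^\tau\|\epsilon(u_n)\|_p^p\dd t\le C\tau+C\int_0^\tau D[u]\dd t,
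\]
which is small for small $\tau$. Together with \ref{c} this proves equi-integrability. If $S$ is strictly monotone, \eqref{eq:Minty} implies that $\epsilon(u_n)\to\epsilon(u)$ in measure. Vitali's theorem and Korn's inequality then give strong convergence.
\end{proof}

\section{Properties of minimisers and the proof of Theorem \ref{thm:strong}}\label{sec:min}

In this section $u=u_\eta$ is a minimiser and all constants are independent of $\eta\in(0,1]$. We write $E(t)$, $Z(t),\dots$ for $E[u(t)]$, $Z[u(t)],\dots$.

\subsection{The Euler--Lagrange equation and the energy estimate}
Put
\[
a=\partial_tu+(u\cdot\nabla)u,\qquad\mathcal L_u\varphi=\partial_t\varphi+(u\cdot\nabla)\varphi+(\varphi\cdot\nabla)u .
\]
Let $\varphi\in W^1_2((0,\infty);L_2)\cap L_4((0,\infty);V^1_4)$ have compact support in $t>0$. The first variation of $I_\eta$ in the direction $\eta e^{t/\eta}\varphi$ vanishes (cf.\ \cite[Section 3.2]{LSS}), that is,
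\begin{equation}\label{eq:EL}
\int_0^\infty\langle a,\varphi\rangle+\langle S(\epsilon(u)),\epsilon(\varphi)\rangle+\eta\langle a,\mathcal L_u\varphi\rangle+\eta C_4\langle|\nabla u|^2\nabla u,\nabla\varphi\rangle\dd t=0 .
\end{equation}
If $-\eta g'+g=f$ and both $e^{-t/\eta}g$ and $e^{-t/\eta}f$ are integrable, then
\[
g(t)=K_\eta f(t):=\frac1\eta\int_t^\infty e^{(t-\tau)/\eta}f(\tau)\dd\tau .
\]
For $f\ge0$, Fubini's theorem gives
\begin{equation}\label{eq:kernel}
\int_{t_1}^{t_2}\bigl(1-e^{(t_1-t)/\eta}\bigr)f\dd t\le\int_{t_1}^{t_2}K_\eta f\dd t\le\int_0^\infty f\dd t .
\end{equation}
The next lemma is a variant of the a-priori bounds in \cite[Section 3.3]{LSS}.

\begin{lemma}\label{lem:energy}
For all $t>0$ we have
\begin{equation}\label{eq:energy}
E(t)+\int_0^tD+\tfrac\eta2\bigl(\|a\|_2^2+\|\nabla u\|_4^4\bigr)\dd\tau\le E[u^0_\eta]+C\eta^{1/2}.
\end{equation}
Along any sequence $\eta\to0$, the minimisers satisfy \ref{a} and \ref{b} of Lemma \ref{lem:compact}.
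\end{lemma}

\begin{proof}
Take $\varphi=\zeta(t)u$ in \eqref{eq:EL}. Since $\langle a,u\rangle=E'$, we find
\[
-\eta E''+E'=-m,\qquad m=D+\eta Q,\qquad Q=\langle a,a+(u\cdot\nabla)u\rangle+C_4\|\nabla u\|_4^4 .
\]
By $\|(u\cdot\nabla)u\|_2\le C_P\|\nabla u\|_4^2$ and the choice of $C_4$,
\[
\tfrac12\bigl(\|a\|_2^2+\|\nabla u\|_4^4\bigr)\le Q\le C\bigl(\|a\|_2^2+\|\nabla u\|_4^4\bigr).
\]
Comparing $u$ with the constant trajectory $u^0_\eta$ and using \eqref{eq:adm} and $p<2$, we get
\[
\int_0^\infty e^{-t/\eta}m\dd t\le C\eta\bigl(1+I_\eta(u)\bigr)\le C\eta\bigl(1+\|\nabla u^0_\eta\|_p^p+\eta\|\nabla u^0_\eta\|_4^4\bigr)\le C\eta^{1/2}.
\]
Thus $E'=-K_\eta m$, and \eqref{eq:kernel} yields $E(t)+\int_0^tm\le E[u^0_\eta]+C\eta^{1/2}$. This proves \eqref{eq:energy} and \ref{a}.

Next, \eqref{eq:EL} is an equation $-\eta\partial_ta+a=F$ in $(V^3_2)'$ with
\[
\|F\|_{(V^3_2)'}\le C\bigl(1+\|\epsilon(u)\|_p^{p-1}+\eta\|a\|_2\|\nabla u\|_4+\eta\|\nabla u\|_4^3\bigr)\le C(1+m)^{3/4}.
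\]
By Jensen's inequality, $\|a\|_{(V^3_2)'}^{4/3}\le C(1+K_\eta m)$. As $u\otimes u$ is bounded in $L_\infty((0,\infty);L_1)$, the bound on $\partial_tu$ in \ref{b} follows. Finally, for fixed smooth $\varphi$ the last two terms in \eqref{eq:EL} are $O(\eta^{1/4})$ by \eqref{eq:energy}.
\end{proof}

\subsection{The enstrophy inequality}

\begin{proposition}\label{prop:enstrophy}
We have $G\in L_{1,\loc}((0,\infty))$ and, in the sense of distributions on $(0,\infty)$,
\begin{equation}\label{eq:enstrophy}
-\eta Z''+Z'+cG\le f:=C\eta\|a\|_2^2 .
\end{equation}
\end{proposition}

\begin{proof}
\textbf{Step 1: An identity for differences. }
For $h\in\R^2$ let
\[
w=\Delta_hu,\qquad b=\Delta_ha,\qquad\bar u=u+\tfrac12w,\qquad\bar a=a+\tfrac12b .
\]
Then $b=\mathcal L_{\bar u}w$ and
\[
(a+b)\cdot\mathcal L_{u+w}\varphi-a\cdot\mathcal L_u\varphi=b\cdot\mathcal L_{\bar u}\varphi+\bar a\cdot\bigl((w\cdot\nabla)\varphi+(\varphi\cdot\nabla)w\bigr).
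\]
The translate $u+w$ also satisfies \eqref{eq:EL}. We subtract the two equations and take $\varphi=\zeta w$ with $0\le\zeta\in C_c^\infty((0,\infty))$. Since $\mathcal L_{\bar u}(\zeta w)=\zeta b+\zeta'w$, we obtain
\begin{equation}\label{eq:diff}
\int_0^\infty(\zeta+\eta\zeta')\langle b,w\rangle+\zeta\mathcal M_h+\eta\zeta\Bigl(\|b\|_2^2+2\langle\bar a,(w\cdot\nabla)w\rangle+C_4\mathcal N_h\Bigr)\dd t=0,
\end{equation}
where
\[
\mathcal M_h=\langle\Delta_hS(\epsilon(u)),\epsilon(w)\rangle\ge c\|\Delta_h\Phi(\epsilon(u))\|_2^2,\qquad
\mathcal N_h=\langle\Delta_h(|\nabla u|^2\nabla u),\nabla w\rangle .
\]

\smallskip
\noindent\textbf{Step 2: The term without sign. }
From $(|A|^2A-|B|^2B):(A-B)\ge\frac12(|A|^2+|B|^2)|A-B|^2$ we get
\[
\bigl\||\nabla u||\nabla w|\bigr\|_2^2+\|\nabla w\|_4^4\le C\mathcal N_h .
\]
Fix a small $\ell>0$ and let $\overline{\mathcal N}=\fint_{B_\ell}\mathcal N_h\dd h$. For $|k|\le\ell$ we average the inequality $\|\Delta_k\nabla u\|_4\le\|\Delta_h\nabla u\|_4+\|\Delta_{h-k}\nabla u\|_4$ over $h\in B_\ell\cap B_\ell(k)$ and find $\|\Delta_k\nabla u\|_4^4\le C\overline{\mathcal N}$. For $|h|\le\ell$ we also have the pointwise bound
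\[
|w|\le\ell\Bigl(|\nabla u|+\int_0^1|\Delta_{sh}\nabla u|\dd s\Bigr).
\]
Therefore $\|(w\cdot\nabla)w\|_2\le C\ell\bigl(\mathcal N_h^{1/2}+\overline{\mathcal N}^{1/2}\bigr)$. As $\|\bar a\|_2\le\|a\|_2$, it follows that
\begin{equation}\label{eq:absorb}
\fint_{B_\ell}2|\langle\bar a,(w\cdot\nabla)w\rangle|\dd h\le C\ell\|a\|_2\overline{\mathcal N}^{1/2}\le C_4\overline{\mathcal N}+C\ell^2\|a\|_2^2 .
\end{equation}

\smallskip
\noindent\textbf{Step 3: The limit $\ell\to0$. }
We apply $4\ell^{-2}\fint_{B_\ell}\dots\dd h$ to \eqref{eq:diff}, insert \eqref{eq:absorb} and drop $\|b\|_2^2$. Note that $4\ell^{-2}\fint_{B_\ell}h_ih_j\dd h=\delta_{ij}$ and
\[
\langle b,w\rangle=\tfrac12\tfrac{\mathrm d}{\mathrm dt}\|w\|_2^2+\langle(w\cdot\nabla)\bar u,w\rangle .
\]
Since $u\in L_{4,\loc}((0,\infty);V^1_4)$, the rescaled average of $\langle b,w\rangle$ converges in distributions to
\[
Z'+\int_{\T}\operatorname{tr}\bigl((\nabla u)^2\nabla u^T\bigr)\dd x=Z' .
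\]
The integrand vanishes because a trace-free $2\times2$ matrix satisfies $A^2=-(\det A)\,\mathrm{id}$. By Parseval's identity and Fatou's lemma, the lower limit of the rescaled average of $\int\zeta\mathcal M_h\dd t$ is at least $c\int\zeta G\dd t$. This proves \eqref{eq:enstrophy}.
\end{proof}

\subsection{Smoothing and passage to the limit}

\begin{proof}[Proof of Theorem \ref{thm:strong}]
\textbf{Step 1: Reduction to first order. }
By \eqref{eq:enstrophy}, the distribution $H=e^{-t/\eta}(Z'-K_\eta f)$ satisfies $H'\ge\frac c\eta e^{-t/\eta}G\ge0$. So $H$ is a non-decreasing function and $Z$ has a locally Lipschitz representative on $(0,\infty)$. We work with this representative; by lower semicontinuity it bounds $Z[u(t)]$ at every $t>0$. We have $\lim_{t\to\infty}H\le0$, since otherwise $Z\ge c_\eta e^{t/\eta}$ for large $t$, which is impossible for $u\in U_\eta$. Integrating the inequality for $H'$ over $(t,\infty)$ gives
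\[
Z'+cK_\eta G\le K_\eta f .
\]
By \eqref{eq:energy} there is a constant $C_0$ with $\int_0^\infty f+\int_0^1J\le C_0$. Put $X=Z+C_0$. From \eqref{eq:kernel} we infer that
\begin{equation}\label{eq:mono}
X(t_2)+c\int_{t_1}^{t_2}\bigl(1-e^{(t_1-\tau)/\eta}\bigr)G\dd\tau\le2X(t_1)\qquad\text{for }0<t_1<t_2 .
\end{equation}

\smallskip
\noindent\textbf{Step 2: Iteration. }
Let $\eta\le t\le1$ and $\frac t2\le t_1<t_2\le t$. Put $l=t_2-t_1$ and let $I$ be the second half of $(t_1,t_2)$. On $I$ the weight in \eqref{eq:mono} is at least $1-e^{-l/(2t)}\ge l/(4t)$. Hence
\[
\int_I(J+G)\dd\tau\le C\tfrac tlX(t_1).
\]
By \eqref{eq:GN} and $J\ge1$ we have $X^{p/2}\le CJ^{p/2}(J+G)^{1-p/2}$. We integrate this over $I$, where $X\ge\frac12X(t_2)$, and use H\"older's inequality to obtain
\[
X(t_2)\le Cl^{-2/p}\bigl(\tfrac tlX(t_1)\bigr)^\theta .
\]
For $\tau_j=\frac t2(1+2^{-j})$ this reads $X(\tau_j)\le C^{j+1}t^{-2/p}X(\tau_{j+1})^\theta$. The function $X$ is bounded on $[\frac t2,t]$ and $\theta<1$. Iterating, we arrive at
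\[
X(t)\le Ct^{-\frac2{p(1-\theta)}}=Ct^{-\frac1{p-1}}.
\]
For $t\ge1$ we have $X(t)\le2X(1)$. This proves \eqref{eq:smoothing}.

\smallskip
\noindent\textbf{Step 3: Conclusion. }
By Lemma \ref{lem:energy} and \eqref{eq:smoothing}, Lemma \ref{lem:compact} applies. It gives all assertions except the one on $\partial_tu_\eta$. Since the energy and the dissipation converge and the limit is an energy solution, \eqref{eq:energy} shows that $\eta\int_0^T\|a\|_2^2+\|\nabla u_\eta\|_4^4\dd t\to0$. Hence $\eta^{1/2}\partial_tu_\eta\to0$ in $L_2((0,T);L_2)$.
\end{proof}

\section{Uniqueness and the proof of Theorem \ref{thm:char}}\label{sec:char}

To approximate a given solution by minimisers, we restart it at a small positive time. This requires a uniqueness result in the full Leray--Hopf class. The viscosity may degenerate, so we do not absorb the convective term into the dissipation. Instead we use the argument of Yudovich \cite{Yud}.

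\begin{proposition}\label{prop:unique}
Let $u^0\in V^1_2$, or let $p>\frac32$ and $u^0\in V^1_p$. Then there is exactly one Leray--Hopf solution $u$ with datum $u^0$, and it is regular. For all $T,\varepsilon>0$ there is $\delta>0$ such that every Leray--Hopf solution $v$ with $\|v(0)-u^0\|_2<\delta$ satisfies $\sup_{[0,T]}\|v-u\|_2\le\varepsilon$.
\end{proposition}

\begin{proof}
\textbf{Step 1: A solution with almost bounded strain. }
We construct a regular solution $u$ such that, for some $\kappa>1$,
\begin{equation}\label{eq:Yud}
\|\epsilon(u)\|_{L_\kappa((0,T);L_s)}\le C(T)s^{1/p}\qquad\text{for all }2\le s<\infty .
\end{equation}
Let $u_n$ be the Galerkin approximation in $P_nV^0_2$ with datum $P_nu^0$, and let $\mathcal W=\int_{\T}W(\epsilon(u_n))\dd x$. As in \cite{MNRR}, we test with $u_n$, with $-\Delta u_n$ and with $\partial_tu_n$. In the second case we write $-\Delta$ as a limit of second differences and use \ref{W3}. This gives, along $u_n$,
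\begin{equation}\label{eq:Gal}
E'+D=0,\qquad Z'+cG\le0,\qquad\mathcal W'\le\|(u_n\cdot\nabla)u_n\|_2^2 .
\end{equation}
We claim that \ref{c} of Lemma \ref{lem:compact} holds and that, for some $\gamma>\frac1p$,
\begin{equation}\label{eq:gamma}
\sup_n\int_0^T(J+G)^\gamma\dd t<\infty .
\end{equation}
Conditions \ref{a} and \ref{b} are immediate for Galerkin approximations. So the claim yields a regular solution $u$, and \eqref{eq:Yud} with $\kappa=p\gamma$ follows from \eqref{eq:GN} by lower semicontinuity.

If $u^0\in V^1_2$, the claim holds with $\gamma=1$ by \eqref{eq:Gal}. Let now $p>\frac32$ and $u^0\in V^1_p$. Then $\theta<\frac13$, and we can choose
\[
\max\{\tfrac1p,2\theta\}<\gamma<1-\theta .
\]
Let $T_n\le1$ be maximal such that $\mathcal W\le\mathcal W(0)+1$ on $[0,T_n]$. On this interval $J\le C$. By \eqref{eq:GN} and \eqref{eq:Gal} we have $Z'\le C-cZ^{1/\theta}$ there, and consequently
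\[
Z(t)+\int_{t/2}^t(J+G)\dd\tau\le Ct^{-\theta/(1-\theta)},\qquad 0<t\le T_n .
\]
H\"older's inequality and summation over dyadic intervals give
\[
\int_0^t(J+G)^\gamma\dd\tau\le Ct^{1-\gamma/(1-\theta)},\qquad 0<t\le T_n .
\]
On the same interval, \eqref{eq:GN} with $s=q$ implies
\[
\mathcal W'\le\|u_n\|_{2p/(2-p)}^2\|\nabla u_n\|_q^2\le C(J+G)^{2\theta}\le C(J+G)^\gamma .
\]
Hence $T_n\ge T_0$ for some $T_0>0$ independent of $n$. For $t\ge T_0$ we argue as in the first case. This proves the claim.

\smallskip
\noindent\textbf{Step 2: Stability. }
Let $v$ be a Leray--Hopf solution with $\|v(0)-u^0\|_2<\delta\le1$, and let $w=v-u$. We add the two energy inequalities and apply Lemma \ref{lem:product} with $t_1\to0$. Since $S$ is monotone,
\[
E[w(t)]\le Y(t):=\delta^2+\int_0^t\int_{\T}|w|^2|\epsilon(u)|\dd x\dd\tau .
\]
By \eqref{eq:int}, $Y'\le C\|\epsilon(u)\|_s\|\nabla w\|_p^{2\beta}Y^{1-\beta}$ with $\beta=q/(2s)$. For large $s$ we have $2\beta\kappa'\le p$, and \eqref{eq:Yud} gives
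\[
Y(T)^\beta\le\delta^{2\beta}+C\beta s^{1/p}\le\delta^{2\beta}+Cs^{\frac1p-1},
\]
with $C$ independent of $s$, $\delta$ and $v$. We choose $s$ so large that the last term is at most $\frac14$ and that $2^{-1/\beta}\le\frac12\varepsilon^2$. Then we choose $\delta$ with $\delta^{2\beta}\le\frac14$. It follows that $Y(T)\le\frac12\varepsilon^2$. This proves stability, and uniqueness is a special case.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:char}]
\textbf{\ref{c1}. }
WIDE limits are regular Leray--Hopf solutions by Theorem \ref{thm:strong}. Conversely, let $u$ be a regular Leray--Hopf solution, hence an energy solution. For $k\in\N$ we have $u(\frac1k)\in V^1_2$, so $u(\cdot+\frac1k)$ is the only Leray--Hopf solution with this datum. Put $n(\eta)=\lfloor\eta^{-1/6}\rfloor$. By Bernstein's inequality,
\[
\eta\|\nabla P_{n(\eta)}u(\tfrac1k)\|_4^4\le C\eta\,n(\eta)^6\|u^0\|_2^4\le C\|u^0\|_2^4 .
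\]
Thus $P_{n(\eta)}u(\frac1k)$ is an admissible approximation of $u(\frac1k)$. By Theorem \ref{thm:strong} and uniqueness, there is $\eta_k>0$ such that, for $\eta\le\eta_k$, every minimiser $u_\eta$ with this initial value satisfies
\[
\sup_{0\le t\le k}\|u_\eta(t)-u(t+\tfrac1k)\|_2\le\tfrac1k .
\]
We may assume that $\eta_k$ decreases strictly to $0$. Define $u^0_\eta=P_{n(\eta)}u(\frac1k)$ for $\eta_{k+1}<\eta\le\eta_k$, and $u^0_\eta=0$ for $\eta>\eta_1$. Since $u\in C([0,\infty);L_2)$, this is an admissible approximation of $u^0$, and all corresponding minimisers converge to $u$ in $C([0,T];L_2)$. By Theorem \ref{thm:strong} they also converge in the other senses stated there.

\smallskip
\noindent\textbf{\ref{c2}. }
A WIDE limit is an energy solution, and an energy solution obeys the strong energy inequality. If $u$ obeys the latter, then for almost every $\tau>0$ the shift $u(\cdot+\tau)$ is a Leray--Hopf solution with datum in $V^1_p$. It is regular by Proposition \ref{prop:unique}. Hence $u$ is regular, and \ref{c1} applies.

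\smallskip
\noindent\textbf{\ref{c3}. }
For $v^0\in V^1_2$ let $\delta(v^0,k)$ be the number given by Proposition \ref{prop:unique} for $T=k$ and $\varepsilon=\frac1k$. Set
\[
\mathcal G=\bigcap_{k\in\N}\ \bigcup_{v^0\in V^1_2}\bigl\{u^0\in V^0_2:\|u^0-v^0\|_2<\delta(v^0,k)\bigr\}.
\]
Two Leray--Hopf solutions with the same datum in $\mathcal G$ differ by at most $\frac2k$ on $[0,k]$, for every $k$. So they coincide, and Theorem \ref{thm:strong} gives existence and the convergence of the whole family.
\end{proof}

\section{Energy solutions that are not limits of minimisers}\label{sec:select}

From now on we assume \ref{W4}, and we fix
\[
N=10^6,\qquad1<p<p_0:=1+\tfrac1{8N^2}.
\]
No attempt is made to optimise these numbers.

\subsection{Approximate solutions}
For the power law, $S$ is only $(p-1)$-H\"older continuous at the origin. To obtain estimates whose exponents do not depend on $p$, we keep track of
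\[
\Lambda[v]=1+\int_{\T}|\epsilon(v)|^{-1/4}\dd x .
\]
As $p\le\frac98$, condition \ref{W4} implies $|S(A)-S(B)|\le C(1+|A|^{-1/8})|A-B|^{1/8}$. Therefore
\begin{equation}\label{eq:visc}
\|S(\epsilon(\tilde v))-S(\epsilon(v))\|_1\le C\Lambda[v]^{1/2}\Bigl(\int_{\T}|\nabla(\tilde v-v)|^{1/4}\dd x\Bigr)^{1/2}.
\end{equation}
It also implies
\begin{equation}\label{eq:Dlip}
|S(A):A-S(B):B|\le C(|A|+|B|)^{p-1}|A-B|,
\end{equation}
so that $D$ is Lipschitz continuous on bounded subsets of $V^1_p$.

We control $\Lambda$ by adding a fine shear flow. Let $\Upsilon\in C^1(\R)$ be $1$-periodic with zero mean, with $\Upsilon''=1$ on $(0,\frac12)$ and $\Upsilon''=-1$ on $(\frac12,1)$. For $0<\rho\le1$ and $n\in\N$ put $y_{\rho,n}(x)=\rho n^{-1}\Upsilon(nx_2)e_1$. Then $\|y_{\rho,n}\|_{W^1_\infty}\le C\rho$, and
\begin{equation}\label{eq:saw}
\Lip(\nabla v)\le\tfrac14\rho n\quad\Longrightarrow\quad\Lambda[v+y_{\rho,n}]\le C\rho^{-1/4}.
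\end{equation}
Indeed, on each half period the entry $\epsilon_{12}(v+y_{\rho,n})$ is monotone in $x_2$, with slope at least $\frac14\rho n$ in absolute value.

We consider pairs $(u,R)$ on $[0,T]\times\T$ that solve
\begin{equation}\label{eq:NSR}
\partial_tu+\diverg\bigl(u\otimes u-S(\epsilon(u))\bigr)+\nabla\pi=\diverg R,\qquad\diverg u=0,
\end{equation}
where $u$ has zero mean and $R$ is symmetric, bounded and measurable. We write
\[
\|u\|_*=\sup|u|+\Lip_{t,x}(u)+\Lip_{t,x}(\nabla u),\qquad[R(t)]=\sup_{0<|h|\le1}|h|^{-1/8}\|\Delta_hR(t)\|_1 .
\]

\begin{definition}
Let $\mathcal E,M>0$. A solution $(u,R)$ of \eqref{eq:NSR} has \textbf{level} $\delta$ if, for almost all $t\in[0,T]$,
\begin{enumerate}[label=(L\arabic*)]
\item\label{L1} $\|u\|_*+\Lambda[u(t)]+[R(t)]\le\delta^{-N}$;
\item\label{L2} $\|R(t)\|_1\le\delta^2$;
\item\label{L3} $\delta\le\mathcal E-Mt-E[u(t)]\le2\delta$ and $\delta^{1/8}\le M-D[u(t)]\le2\delta^{1/8}$.
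\end{enumerate}
\end{definition}

\begin{proposition}[Iteration]\label{prop:iteration}
There are $\delta_*,c,C>0$, depending only on $W$ and on an upper bound for $\mathcal E+M$, with the following property. Let $\delta\le\delta_*$ and $\delta^N\le T\le1$, and let $(u,R)$ have level $\delta$. Then there are a pair $(\hat u,\hat R)$ of level $\delta^N$ and a set $\Omega\subset\T$ with $|\Omega|\le\delta^4$ such that
\[
\|\nabla(\hat u-u)(t)\|_p\le C\delta^{1/16}\qquad\text{and}\qquad\|\nabla\hat u(t)\|_{L_p(\Omega)}\ge c\,\delta^{1/8}\qquad\text{for all }t\in[0,T].
\]
\end{proposition}

We postpone the proof to Section \ref{sec:iteration}.

\subsection{Proof of Theorem \ref{thm:select}}
\textbf{Step 1: The first pair. }
Let $u^*=v+y_{\rho,n}$, where $v\in V^1_p$ is smooth and $\frac14\rho n\ge\Lip(\nabla v)+1$. Such fields are dense in $V^1_p$. We fix one of them and allow constants to depend on it. By \eqref{eq:saw} and \eqref{eq:visc}, the bounded tensor $\Sigma^*=S(\epsilon(u^*))-u^*\otimes u^*$ satisfies $[\Sigma^*]<\infty$. Its mollification $\Sigma_\delta$ at scale $\delta^{24}$ therefore obeys
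\[
\|\Sigma_\delta-\Sigma^*\|_1\le C\delta^3,\qquad[\Sigma_\delta]\le C,\qquad\|\PP\diverg\Sigma_\delta\|_{C^2}\le C\|\Sigma_\delta\|_{C^4}\le C\delta^{-96}.
\]
We set $T=\delta^{120}$, $\mathcal E=E[u^*]+\frac32\delta$, $M=D[u^*]+\frac32\delta^{1/8}$ and
\[
u_0=u^*+t\,\PP\diverg\Sigma_\delta,\qquad R_0=\Sigma_\delta+u_0\otimes u_0-S(\epsilon(u_0)).
\]
This pair solves \eqref{eq:NSR}, and $\|u_0(t)-u^*\|_{C^2}\le C\delta^{24}$ on $[0,T]$. Hence $\Lambda[u_0(t)]\le C$ by \eqref{eq:saw}, and \eqref{eq:visc} gives $[R_0(t)]\le C$ and $\|R_0(t)\|_1\le C\delta^3$. So $(u_0,R_0)$ has level $\delta$ if $\delta$ is small.

\smallskip
\noindent\textbf{Step 2: The limit. }
Proposition \ref{prop:iteration} yields pairs $(u_j,R_j)$ of level $\delta_j=\delta^{N^j}$. The $u_j$ converge in $C([0,T];V^1_p)\hookrightarrow C([0,T];L_2)$ to a weak solution $u$, with $\|\nabla(u(0)-u^*)\|_p\le C\delta^{1/16}$. By \ref{L3},
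\[
E[u(t)]=\mathcal E-Mt\qquad\text{and}\qquad D[u(t)]=M\qquad\text{on }[0,T].
\]
Thus the energy equality holds on $[0,T]$. We continue $u$ beyond $T$ by an energy solution from Theorem \ref{thm:strong}. Since $\delta$ is arbitrarily small, the data $u(0)$ obtained in this way are dense in $V^1_p$.

Let $\Omega_j$ be the set produced in the step from $u_j$ to $u_{j+1}$. Since $\|\nabla(u-u_{j+1})(t)\|_p\le C\delta_j^{N/16}$, H\"older's inequality gives, for large $j$ and all $t\in[0,T]$,
\[
\tfrac c2\delta_j^{1/8}\le\|\nabla u(t)\|_{L_p(\Omega_j)}\le|\Omega_j|^{\frac1p-\frac12}\|\nabla u(t)\|_2\le\delta_j\|\nabla u(t)\|_2 .
\]
Hence $u(t)\notin V^1_2$. By Theorem \ref{thm:char}, $u$ is not a WIDE limit. \qed

\begin{remark}[Comments and open questions]\leavevmode
\begin{enumerate}[label=(\roman*)]
\item Minimality was used only through \eqref{eq:EL} and the comparison with the constant trajectory. All results therefore hold for critical points $u_\eta$ with $I_\eta(u_\eta)\le I_\eta(u^0_\eta)$.
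\item We do not know the exponent at which the conclusion of Theorem \ref{thm:select} ceases to hold. By Theorem \ref{thm:char}\ref{c2} it is at most $\frac32$.
\item Theorem \ref{thm:char}\ref{c1} reduces the uniqueness of the WIDE limit for a given datum to the uniqueness of regular solutions. For general data in $V^0_2\setminus\mathcal G$ we leave this open.
\item In three dimensions the cubic term in Step 3 of Proposition \ref{prop:enstrophy} does not vanish, and no-slip boundaries destroy the translation invariance used in Step 1. In both cases our argument gives no information.
\end{enumerate}
\end{remark}

\section{The proof of the iteration statement}\label{sec:iteration}

Let $(u,R)$ have level $\delta$, where $\delta$ is small enough to absorb all constants below. We put
\begin{equation}\label{eq:par}
\lambda=\delta^{-N},\quad l=\lambda^{-32},\quad\rho=\lambda^{-72},\quad\ell=\rho^8,\quad r=\ell^4,\quad\sigma=r^6,\quad n=\lceil\sigma^{-10}\rceil .
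\end{equation}
Note that $Cn^4\le\lambda^N$, because $40\cdot6\cdot4\cdot8\cdot72<N$. By \ref{L3} and \ref{W2}, $u(t)$ is bounded in $V^1_p$ by a constant. All spatial estimates below are uniform in $t$.

We add three perturbations. Travelling dipoles cancel $R$, a small steady vortex adjusts the energy, and a thin shear flow adjusts the dissipation. We use the symmetric inverse divergence
\[
\mathcal Rg=2\epsilon(\Delta^{-1}g)-(\diverg\Delta^{-1}g)\,\mathrm{id},\qquad\diverg\mathcal Rg=g,
\]
for fields $g$ with zero mean. It is the convolution with a kernel $K\in L_1$ such that $\|\Delta_hK\|_1\le C|h|^{1/2}$. Hence $\|\mathcal Rg\|_1\le C\|g\|_1$, and
\begin{equation}\label{eq:anti}
\|\mathcal Rg\|_1\le C\rho^{1/2}\|g\|_1\qquad\text{if $g$ is supported in a ball of radius }\rho .
\end{equation}

\subsection{A localised dipole}
Let $\nabla^\perp=(\partial_2,-\partial_1)$. The Lamb--Chaplygin dipole is a field $U=\nabla^\perp\Psi\in W^2_\infty(\R^2)$ that solves
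\[
-\partial_1U+(U\cdot\nabla)U+\nabla P=0\qquad\text{in }\R^2 .
\]
For $|x|\ge1$ one has $\Psi=x_2/|x|^2$, $U=\nabla\phi$ with $\phi=-x_1/|x|^2$, and $P=\partial_1\phi-\frac12|U|^2$; see \cite[Section 2]{BCK}. Let $\vartheta\in C_c^\infty(B_1)$ be radial, non-increasing and equal to $1$ on $B_{1/2}$. We set $\vartheta_\rho=\vartheta(\cdot/\rho)$ and
\[
\mathsf w=\nabla^\perp\bigl(\vartheta_\rho\Psi(\cdot/r)\bigr),\qquad\mu(x)=-\frac{x\cdot\nabla\vartheta_\rho(x)}{|x|^2}\ge0 .
\]
The function $\mu$ is a smooth bump at scale $\rho$, and its integral $\mu_0>0$ does not depend on $\rho$. We have $|\nabla^k\mathsf w|\le Cr(r+|x|)^{-2-k}$ for $k\le2$. Consequently,
\begin{equation}\label{eq:wbounds}
\|\mathsf w\|_2\le C,\qquad\|\mathsf w\|_1\le Cr\log\tfrac1r,\qquad\|\nabla\mathsf w\|_p\le Cr^{\frac2p-2},\qquad\int|\nabla\mathsf w|^{1/4}\dd x\le Cr^{1/4}.
\end{equation}

\begin{lemma}\label{lem:dipole}
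There are $\mathsf p$ and $F$, supported in $B_\rho$, with $\int F\dd x=0$ and $\|F\|_{W^1_\infty}\le Cr$, such that
\begin{equation}\label{eq:dipole}
-\tfrac1r\partial_1\mathsf w+\diverg(\mathsf w\otimes\mathsf w)+\nabla\mathsf p=\diverg(\mu\,e_1\otimes e_1)+F .
\end{equation}
\end{lemma}

\begin{proof}
On $B_{\rho/2}$ we have $\mathsf w=r^{-1}U(\cdot/r)$ and $\mu=0$, and we take $\mathsf p=r^{-2}P(\cdot/r)$ and $F=0$. For $|x|>r$, the identity
\[
-\frac{x_1}{|x|^2}\nabla\vartheta_\rho-\frac{x_2}{|x|^2}\nabla^\perp\vartheta_\rho=\mu e_1
\]
shows that $\mathsf w=r\nabla(\vartheta_\rho\phi)-r\mu e_1$. There we take
\[
\mathsf p=\partial_1(\vartheta_\rho\phi)-\tfrac12r^2\vartheta_\rho|\nabla\phi|^2,\qquad F=\diverg(\mathsf w\otimes\mathsf w)-\tfrac12r^2\nabla\bigl(\vartheta_\rho|\nabla\phi|^2\bigr).
\]
The two definitions agree for $r<|x|<\rho/2$, and \eqref{eq:dipole} holds. We have $\|F\|_{W^1_\infty}\le Cr^2\rho^{-6}\le Cr$. Integrating \eqref{eq:dipole} gives $\int F\dd x=0$.
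\end{proof}

For a unit vector $\xi$, let $\mathsf w_\xi$ and $F_\xi$ be the fields obtained by rotating $e_1$ to $\xi$. We regard them as fields on $\T$. Fix $0\le\chi\in C_c^\infty((0,1))$ with $\int\chi^2=1$, and put $\tau=\delta^{-3/4}lr$. A \emph{flight} from $(t_0,x_0)$ in the direction $\xi$ is the field
\[
\mathsf a(t)\,\mathsf w_\xi(x-X(t)),\qquad\mathsf a(t)=\delta^{3/4}\chi\Bigl(\frac{t-t_0}\tau\Bigr),\qquad X(t)=x_0+\frac\xi r\int_{t_0}^t\mathsf a .
\]
It lasts for a time $\tau$ and covers a distance of at most $l$. By \eqref{eq:dipole}, it solves the Euler equations with right-hand side
\begin{equation}\label{eq:flight}
\diverg\bigl(\mathsf a^2\mu(\cdot-X)\,\xi\otimes\xi\bigr)+\bigl(\mathsf a'\mathsf w_\xi+\mathsf a^2F_\xi\bigr)(\cdot-X).
\end{equation}
Moreover,
\[
\int\mathsf a^2\mu(x-X(t))\dd t=\mathsf q\,\kappa_\xi(x-x_0),\qquad\mathsf q=\mu_0\delta^{3/2}\tau\le r .
\]
Here $\kappa_\xi$ is a probability density that does not depend on $(t_0,x_0)$. It is supported in $B_{2l}$ and satisfies $\|\kappa_\xi\|_{C^5}\le C\rho^{-7}$.

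\subsection{Cancellation of the error}
Let $\xi_1=e_1$, $\xi_2=e_2$, $\xi_{3,4}=(e_1\pm e_2)/\sqrt2$ and
\[
\alpha_1=(R_{22}-R_{11})_+,\qquad\alpha_2=(R_{11}-R_{22})_+,\qquad\alpha_3=2(-R_{12})_+,\qquad\alpha_4=2(R_{12})_+ .
\]
Then $R+\sum_k\alpha_k\xi_k\otimes\xi_k$ is a multiple of the identity. Also $\|\alpha_k\|_1\le C\delta^2$ and $[\alpha_k]\le C\lambda$.

We divide $[0,T]\times\T$ into a grid of cells $I\times Q$ with side lengths between $\ell/2$ and $\ell$. For each cell and each $k$ we launch
\[
\Bigl\lfloor\frac1{\mathsf q}\int_{I\times Q}\alpha_k\dd x\dd t\Bigr\rfloor
\]
flights from the centre of $Q$ in the direction $\xi_k$. The flights belonging to a fixed $I$ have total duration at most $C\tau\mathsf q^{-1}\delta^2|I|\le C\delta^{1/2}|I|$. So we can schedule them one after another within $I$.

Let $w$ be the sum of all flights. At most one flight is active at any time. Hence
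\[
\partial_tw+\diverg(w\otimes w)+\nabla\pi_w=\diverg\Sigma+g,
\]
where $\Sigma$ and $g$ collect the two terms in \eqref{eq:flight}. Since $|\mathsf a'|\le C/(lr)$, \eqref{eq:anti} and \eqref{eq:wbounds} give
\begin{equation}\label{eq:g}
\|\mathcal Rg\|_1\le C\rho^{1/2}l^{-1}\log\tfrac1r+Cr\le C\lambda^{-3}.
\end{equation}
We define a corrector $z$ by
\[
z=-\PP\diverg\Gamma,\qquad\Gamma(t)=\int_0^t\Bigl(\Sigma-\sum_k(\alpha_k*\kappa_{\xi_k})\,\xi_k\otimes\xi_k\Bigr).
\]
There are three contributions to $\Gamma(t)$. Moving the mass of $\alpha_k$ to the centres of the cells contributes at most $C\rho^{-7}\ell$ to its $C^4$-norm. Rounding in at most $C\ell^{-3}$ cells contributes at most $C\rho^{-7}\mathsf q\ell^{-3}$. The unfinished time interval carries a mass of at most $C\ell$ and contributes at most $C\rho^{-7}\ell$. By \eqref{eq:par},
\[
\|z\|_{C^2}\le C\|\Gamma\|_{C^4}\le C\rho,\qquad\|\partial_tz\|_{C^2}\le C\rho^{-7}.
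\]
Put $u_{(1)}=u+w+z$. From $\|w\|_2\le C\delta^{3/4}$, $\|w\|_1\le C\rho$ and $\|u\|_\infty\le\lambda$, and from the pointwise bounds on $\mathsf w$, we obtain
\begin{equation}\label{eq:u1}
|E[u_{(1)}]-E[u]|\le C\delta^{3/2},\qquad\|u_{(1)}\|_*\le Cr^{-4}.
\end{equation}

\subsection{Adjusting the energy and the dissipation}
Let $\mathsf v=\nabla^\perp\psi$ with a radial $\psi\in C_c^\infty(B_1)$ and $\|\mathsf v\|_2=1$. Then $\diverg(\mathsf v\otimes\mathsf v)$ is the gradient of a function supported in $B_1$. Put $\mathsf v_\sigma=\sigma^{-1}\mathsf v(\cdot/\sigma)$, so that $\|\mathsf v_\sigma\|_1\le C\sigma$. We define $b_1(t)>0$ and $u_{(2)}$ by
\[
\tfrac12b_1^2=\mathcal E-Mt-E[u_{(1)}]-\tfrac32\lambda^{-1}\in[\tfrac12\delta,3\delta],\qquad u_{(2)}=u_{(1)}+b_1\mathsf v_\sigma .
\]
By \eqref{eq:u1} we have $|b_1'|\le r^{-5}$. Hence $\|u_{(2)}\|_*\le C\sigma^{-3}$ and
\begin{equation}\label{eq:u2}
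\|b_1'\mathsf v_\sigma\|_1+\|u_{(1)}\otimes\mathsf v_\sigma\|_1\le Cr,\qquad\bigl|\mathcal E-Mt-E[u_{(2)}]-\tfrac32\lambda^{-1}\bigr|\le Cr .
\end{equation}
Here the smallness of $p-1$ enters. Since $\sigma^{-1}\le\delta^{-N^2}$ and $2-\frac2p\le\frac1{4N^2}$, we have
\begin{equation}\label{eq:step}
\|\nabla(u_{(2)}-u)\|_p\le C\delta^{1/2}\sigma^{\frac2p-2}+C\rho\le C\delta^{1/4}.
\end{equation}
By \eqref{eq:Dlip} and \ref{L3}, the function
\[
\omega(t)=M-D[u_{(2)}(t)]-\tfrac32\lambda^{-1/8}
\]
therefore takes values in $[\frac12\delta^{1/8},3\delta^{1/8}]$, and $|\omega'|\le C\sigma^{-3}$.

Next, fix $Y\in C_c^\infty((0,1))$ with zero mean and $\|Y'\|_{L_p}=1$. Let $\mathsf f(x)=n^{\frac1p-2}Y(n^2x_2)e_1$ for $0\le x_2\le\frac1n$, extended with period $\frac1n$. This field vanishes outside a set $\Omega$ of measure $\frac1n\le\delta^4$, and
\[
\|\nabla\mathsf f\|_p=1,\qquad\|\mathsf f\|_\infty\le\tfrac Cn,\qquad\|\nabla\mathsf f\|_\infty\le Cn,\qquad\|\nabla^2\mathsf f\|_\infty\le Cn^3 .
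\]
The function $d(b)=D[b\mathsf f]$, $b\ge0$, is continuous and satisfies $cb^p-\frac Cn\le d(b)\le Cb^p$. Since $S$ is monotone, $d(b)/b$ is non-decreasing. So the equation $d(b_2(t))=\omega(t)$ has a unique solution, and
\[
c\,\delta^{1/8}\le b_2\le C\delta^{1/16}\le1 .
\]
From $d(\tilde b)-d(b)\ge(\tilde b-b)\,d(b)/b$ for $\tilde b\ge b$ we deduce $|b_2'|\le\sigma^{-4}$. Applying \eqref{eq:Dlip} on $\Omega$, we find
\begin{equation}\label{eq:u3}
\bigl|D[u_{(2)}+b_2\mathsf f]-D[u_{(2)}]-\omega\bigr|\le C\|\nabla u_{(2)}\|_{L_p(\Omega)}\le C\sigma^{-3}n^{-1/2}\le C\sigma .
\end{equation}

\subsection{Conclusion}

\begin{proof}[Proof of Proposition \ref{prop:iteration}]
We set
\[
\hat u=u+w+z+b_1\mathsf v_\sigma+b_2\mathsf f+y_{\rho,n^4}.
\]
The corrector $z$ replaces $\Sigma$ by $\sum_k(\alpha_k*\kappa_{\xi_k})\xi_k\otimes\xi_k$, and multiples of the identity go into the pressure. Hence $\hat u$ solves \eqref{eq:NSR} with $\hat R=R^{(1)}+R^{(2)}+R^{(3)}+R^{(4)}$, where
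\begin{align*}
R^{(1)}&=\sum_k(\alpha_k*\kappa_{\xi_k}-\alpha_k)\,\xi_k\otimes\xi_k,&
R^{(2)}&=\mathcal R\bigl(g+b_1'\mathsf v_\sigma+b_2'\mathsf f\bigr),\\
R^{(3)}&=\hat u\otimes\hat u-u\otimes u-w\otimes w-b_1^2\,\mathsf v_\sigma\otimes\mathsf v_\sigma,&
R^{(4)}&=S(\epsilon(u))-S(\epsilon(\hat u)).
\end{align*}
We check that $(\hat u,\hat R)$ has level $\lambda^{-1}=\delta^N$.

\smallskip
\noindent\textbf{\ref{L2}. }
We have $\|R^{(1)}\|_1\le C\lambda l^{1/8}=C\lambda^{-3}$. By \eqref{eq:g}, \eqref{eq:u2} and $\|b_2'\mathsf f\|_\infty\le C\sigma$, also $\|R^{(2)}\|_1\le C\lambda^{-3}$. Each term of $R^{(3)}$ either contains the factor $z+b_2\mathsf f+y_{\rho,n^4}$, which is bounded by $C\rho$, or is a product of two different fields among $u$, $w$ and $b_1\mathsf v_\sigma$. So $\|R^{(3)}\|_1\le C\lambda\rho$. Finally,
\[
\int_{\T}|\nabla(\hat u-u)|^{1/4}\dd x\le C\bigl(r^{1/4}+\rho^{1/4}+\sigma^{3/2}+n^{-3/4}\bigr)\le C\rho^{1/4},
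\]
and \eqref{eq:visc} gives $\|R^{(4)}\|_1\le C\lambda^{1/2}\rho^{1/8}$. Altogether, $\|\hat R\|_1\le C\lambda^{-3}\le\lambda^{-2}$.

\smallskip
\noindent\textbf{\ref{L1}. }
We have $\|u_{(2)}+b_2\mathsf f\|_*\le Cn^3\le\frac14\rho n^4$. Hence $\|\hat u\|_*\le Cn^4$, and $\Lambda[\hat u]\le C\rho^{-1/4}$ by \eqref{eq:saw}. Next, $[R^{(1)}]\le C\lambda$. The tensors $R^{(2)}$ and $R^{(3)}$ are Lipschitz continuous in $x$ with constant at most $Cn^2$. Applying \eqref{eq:visc} to $u$, $\hat u$ and their translates gives $[R^{(4)}]\le C\rho^{-1/8}n^{1/2}$. All these quantities are bounded by $Cn^4$, and so their sum is at most $\lambda^N$.

\smallskip
\noindent\textbf{\ref{L3}. }
The fields $b_2\mathsf f$ and $y_{\rho,n^4}$ change the energy by at most $C\rho$, and the latter changes the dissipation by at most $C\rho$. By \eqref{eq:u2} and \eqref{eq:u3},
\[
\mathcal E-Mt-E[\hat u]=\tfrac32\lambda^{-1}+O(\rho),\qquad M-D[\hat u]=\tfrac32\lambda^{-1/8}+O(\rho).
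\]

\smallskip
It remains to verify the two estimates of the proposition. By \eqref{eq:step} and \eqref{eq:u3},
\[
\|\nabla(\hat u-u)\|_p\le C\delta^{1/4}+b_2+C\rho\le C\delta^{1/16},\qquad
\|\nabla\hat u\|_{L_p(\Omega)}\ge b_2-C\sigma-C\rho\ge c\,\delta^{1/8}.\qedhere
\]
\end{proof}

\end{document}
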